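\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[$M$-ideals without approximate identities]{$M$-ideals in operator algebras without an approximate identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L30, 46B04, 46L07; Secondary 17C65, 47L25}
\keywords{$M$-ideal, operator algebra, Jordan algebra, centroid, complete $M$-ideal}

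\begin{abstract}
Blecher, Neal, Peralta and Su proved that the $M$-ideals in an approximately unital real (Jordan) operator algebra are the approximately unital closed ideals, and that they are complete $M$-ideals. We remove the approximate identity. In every real or complex operator algebra, and in every closed Jordan subalgebra of a JB$^*$-algebra, the $M$-ideals are ideals. They are exactly the ideals cut out by central projections of a certain algebra containing the bidual. For (Jordan) operator algebras whose bidual is normed by its own multiplication we describe them intrinsically. In the approximately unital case we show that a second order form of the two-ball property already characterizes $M$-ideals, and that this is sharp. Completeness does not survive: some $M$-ideals are not complete in any isometric representation of the algebra.
\end{abstract}

\maketitle

\section{Introduction}

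The $M$-ideals of Alfsen and Effros \cite{AE} are defined by the norm alone, and a recurring question is how much they know about a product on the space. Smith and Ward showed that in a complex unital Banach algebra they are subalgebras, and that in a C$^*$-algebra they are the closed ideals \cite{SW}. Effros and Ruan identified the $M$-ideals of a complex unital operator algebra as the closed ideals with a contractive approximate identity \cite{ER} (see also \cite[Theorem 4.8.5]{BLM}). There are versions for approximately unital complex Jordan operator algebras \cite[Theorem 3.25]{BW} and $L^p$-operator algebras \cite[Theorem 5.4]{BP}. Real scalars were treated only recently, by Blecher, Neal, Peralta and Su. They dealt with real JB$^*$-triples in \cite{BNPS1}. In \cite[Theorem 3.2]{BNPS2} they proved that the $M$-ideals in an approximately unital real (Jordan) operator algebra are the approximately unital closed ideals, and that these are complete $M$-ideals.

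The results on nonselfadjoint algebras just quoted all rest on a study of $P(\mathbf 1)$, for an $M$-projection $P$ on the bidual. So they need an identity there. Here we determine what remains true with no identity of any kind. We show that an $M$-ideal in an arbitrary operator algebra is a two-sided ideal, and that every $M$-projection lies in the centroid. It follows that the $M$-ideals are exactly the ideals cut out by central projections of a single C$^*$-algebra containing the bidual. The same holds for closed Jordan subalgebras of JB$^*$-algebras, exceptional or not. To our knowledge this is new for complex scalars too.

Every Banach space is an operator algebra with the zero product. Hence an algebraic description of $M$-ideals from inside the algebra is possible only if the product sees the norm. We obtain one whenever multiplication represents the bidual isometrically on itself. The $M$-ideals are then the closed ideals $J$ whose inclusion in $J^{**}$ extends to a contractive bimodule map on the whole algebra. This contains the characterization in \cite{BNPS2}. It also covers all function algebras without identity, and algebras such as the strictly upper triangular operators on $\ell^2(\mathbb Z)$.

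One would like to keep the remaining assertion of \cite[Theorem 3.2]{BNPS2}, that $M$-ideals are complete, perhaps after changing the matrix norms. We show that this can be done for $M$-summands and cannot be done for $M$-ideals.

Two earlier results are close to our starting point. Cho and Johnson proved that $M$-ideals in $B(E)$ are left ideals if $E$ is uniformly convex \cite{CJ}, and the idea of exploiting the convexity of the space acted upon goes back to them. Blecher, Hay and Neal showed that complete $M$-ideals, and their one-sided variants, are traces of ideals of the matching kind in a containing C$^*$-algebra \cite[Section 5]{BHN}. That result uses the matrix norms, and by the example just mentioned it cannot be brought to bear on general $M$-ideals.

The paper is organized in the following way. Section \ref{prel} introduces flat subspaces, a class much larger than the $M$-ideals, and proves the one estimate about them that we need. Section \ref{main} contains the main theorems and some applications. In Section \ref{au} we return to approximately unital algebras, and show that there every flat subspace is an $M$-ideal. Section \ref{compl} is about completeness.

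We now fix notation. C$^*$-algebras and JB$^*$-algebras are complex. Other spaces and maps are real unless we say otherwise. An \emph{operator algebra} is a closed real subalgebra of a C$^*$-algebra. A \emph{Jordan operator algebra} is a closed real subspace of a C$^*$-algebra which is closed under $a\circ b=\frac12(ab+ba)$. Both carry the inherited matrix norms. These definitions include the real algebras of \cite{BNPS2} (complexify the Hilbert space). They also include the complex ones, and a complex Banach space has the same $M$-projections and $M$-ideals as its underlying real space \cite[Section I.1]{HWW}.

Throughout, $A$ is a closed real subalgebra of $B$. In the \emph{associative case} $B$ is a C$^*$-algebra. In the \emph{Jordan case} $B$ is a JB$^*$-algebra, possibly a C$^*$-algebra with the product $\circ$. We write $a\cdot b$ for the product in either case, and the words `subalgebra', `ideal' and `homomorphism' refer to it. The bidual $B^{**}$ is a unital algebra of the same kind with separately weak$^*$ continuous product. We identify the bidual of a closed subspace $J$ with its weak$^*$ closure $J^{\perp\perp}$. We call $A$ \emph{approximately unital} if $A^{**}$ has an identity of norm at most $1$. For operator algebras this means that $A$ has a contractive approximate identity (cai). The \emph{centroid} of $A$ consists of the linear maps $T$ on $A$ with $T(a\cdot b)=T(a)\cdot b=a\cdot T(b)$.

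An idempotent linear map $P$ on a Banach space $X$ is an \emph{$M$-projection} if $\|x\|=\max\{\|Px\|,\|x-Px\|\}$ for all $x$. Its range is an \emph{$M$-summand}. A closed subspace $J$ is an \emph{$M$-ideal} if $J^{\perp\perp}$ is an $M$-summand of $X^{**}$. For an operator space we add the word \emph{complete} if all the entrywise amplifications $P_m$ of the projection concerned are $M$-projections. The $M$-projections on $X$ commute and form a Boolean algebra \cite[Theorem I.1.10]{HWW}. By \cite[Theorem I.2.2]{HWW}, $J$ is an $M$-ideal if and only if for all $x\in\Ball(X)$, $y_1,y_2,y_3\in\Ball(J)$ and $\epsilon>0$ there is $y\in J$ with
\begin{equation}\label{3ball}
\|x+y_i-y\|\le1+\epsilon\qquad(i=1,2,3).
\end{equation}
If we ask this only for $y_1=-y_2=y_3$ we get the \emph{two-ball property}. It defines the semi $M$-ideals of Lima \cite{Lima}, in general a strictly larger class.

\section{Preliminaries on functionals and flat subspaces}\label{prel}

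We use the following standard facts about JB$^*$-algebras (see \cite{HOS,Wr}). Quotients by closed ideals are JB$^*$-algebras. For selfadjoint $a$ the map $U_a(x)=2a\circ(a\circ x)-a^2\circ x$ is positive. The JB$^*$-subalgebra generated by $\mathbf 1$ and two selfadjoint elements embeds isometrically in a C$^*$-algebra, as a Jordan $*$-subalgebra. We refer to this as the Shirshov--Cohn theorem. It shows in particular that a contractive idempotent is a projection.

The space $E=B^{**}$ is a JB$^*$-triple under
$$\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*,$$
and this product is contractive \cite{FR2}. A tripotent $u$ gives a Peirce decomposition $E=E_2\oplus E_1\oplus E_0$, written $x=x_2+x_1+x_0$. It satisfies
$$\{E_i,E_k,E_l\}\subset E_{i-k+l},\qquad \{E_2,E_0,E\}=0,$$
and $E_2$ is a JB$^*$-algebra with identity $u$. By \cite[Lemma 1.3]{FR1} we have $\|x_2+x_0\|=\max\{\|x_2\|,\|x_0\|\}$. If $0\ne x\in E_1\cup E_2$ then $\{x,x,u\}$ is a nonzero positive element of $E_2$ (see \cite[Lemma 1.5]{FR1}). Finally, for $\varphi\in B^*$ of norm one there is a tripotent $u$ such that $\varphi$ vanishes on $E_1\oplus E_0$ and is a faithful state of $E_2$ \cite[Proposition 2]{FR1}.

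The seminorm in the next lemma is due to Barton and Friedman \cite{BF}.

\begin{lemma}\label{semi}
Let $\varphi\in B^*$ have norm one. There is a seminorm $\|\cdot\|_\varphi$ on $B$ which satisfies the parallelogram law and $|\varphi(x)|\le\|x\|_\varphi\le\|x\|$, and is such that $\|x\|_\varphi=0$ implies $\varphi(b\cdot x)=\varphi(x\cdot b)=0$ for all $b\in B$.
\end{lemma}

\begin{proof}
If $B$ is a C$^*$-algebra, write $\varphi(x)=\langle x\xi,\eta\rangle$ for unit vectors in the universal representation. Then $\|x\|_\varphi^2=\frac12(\|x\xi\|^2+\|x^*\eta\|^2)$ has the stated properties.

If $B$ is a JB$^*$-algebra, take $u$ as above. By the Peirce rules,
$$\|x\|_\varphi^2:=\varphi\{x,x,u\}=\varphi\{x_2,x_2,u\}+\varphi\{x_1,x_1,u\}.$$
This comes from a positive sesquilinear form, and is at most $\|x\|^2$. The Cauchy--Schwarz inequality for the state $\varphi$ of $E_2$ gives $|\varphi(x)|^2=|\varphi(x_2)|^2\le\varphi\{x_2,x_2,u\}$. If $\|x\|_\varphi=0$ then $x\in E_0$, since $\varphi$ is faithful on $E_2$. The component of $b\circ x=\{b,\mathbf 1,x\}$ in $E_2$ is then $\{b_2,\mathbf 1_0,x\}=0$.
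\end{proof}

\begin{definition}
Let $J$ be a proper closed subspace of a Banach space $X$. For $j\in J$ and $t>0$ put
$$r_J(j,t)=\sup_{\dist(x,J)=1}\ \inf_{y\in J}\ \max_\pm\|x+y\pm tj\|\ \ge\ 1 .$$
We say that $J$ is \emph{flat} in $X$ if
$$\liminf_{t\to0^+}\frac{r_J(j,t)-1}{t^2}=0\qquad\text{for every }j\in J.$$
We also regard $X$ itself as flat.
\end{definition}

If $J$ has the two-ball property then $r_J(j,t)=1$ for $t\|j\|\le1$. Thus $M$-ideals and semi $M$-ideals are flat. So are the summands in a decomposition $X=J\oplus_pK$ with $p>2$, since then $r_J(j,t)\le(1+t^p\|j\|^p)^{1/p}$.

\begin{lemma}\label{key}
Let $X$ be a closed real subspace of $B$, and let $J$ be flat in $X$. Suppose that $\varphi\in B^*$ satisfies $\|\varphi\|=\|\re\varphi|_X\|=1$ and $\re\varphi|_J=0$. Then $\varphi(j)=\varphi(b\cdot j)=\varphi(j\cdot b)=0$ for all $j\in J$ and $b\in B$.
\end{lemma}

\begin{proof}
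The functional induced by $\re\varphi$ on $X/J$ has norm one. So for $0<\epsilon<1$ there is $x\in X$ with $\dist(x,J)=1$ and $\re\varphi(x)>1-\epsilon$. For $y,j\in J$ the parallelogram law gives
$$\max_\pm\|x+y\pm tj\|^2\ \ge\ \|x+y\|_\varphi^2+t^2\|j\|_\varphi^2\ \ge\ (1-\epsilon)^2+t^2\|j\|_\varphi^2 .$$
Hence $r_J(j,t)^2\ge1+t^2\|j\|_\varphi^2$ for all $t>0$. Flatness forces $\|j\|_\varphi=0$, and Lemma \ref{semi} applies.
\end{proof}

\begin{proposition}\label{trace}
Let $X$ be a closed real subspace of $B$, and let $J$ be flat in $X$. Let $N$ be the closed complex span of $J$, $B\cdot J$ and $J\cdot B$. Then $\dist(x,N)=\dist(x,J)$ for all $x\in X$. In particular $X\cap N=J$.
\end{proposition}

\begin{proof}
Let $x\in X\setminus J$. Choose a norm one real functional on $X$ which vanishes on $J$ and takes the value $\dist(x,J)$ at $x$. It extends to a functional $\re\varphi$, where $\varphi\in B^*$ has norm one. By Lemma \ref{key}, $\varphi(N)=0$. So $\dist(x,N)\ge\dist(x,J)$, and the reverse inequality is trivial.
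\end{proof}

The last preliminary is well known for (Jordan) operator algebras.

\begin{lemma}\label{easy}
An approximately unital closed ideal $J$ of $A$ is an $M$-ideal. If $B$ is a C$^*$-algebra then it is a complete $M$-ideal.
\end{lemma}

\begin{proof}
The identity $e$ of the ideal $J^{\perp\perp}$ of $A^{**}$ is a projection in $B^{**}$. For $x\in A^{**}$ we have $e\circ(e\circ x)=e\circ x$. So in the Peirce decomposition for $e$ we have $x=x_2+x_0$ with $x_2=e\circ x$. Thus $x\mapsto e\circ x$ is an $M$-projection onto $J^{\perp\perp}$. In a C$^*$-algebra the decomposition reads $x=exe+(\mathbf 1-e)x(\mathbf 1-e)$, and this persists for matrices.
\end{proof}

\section{$M$-ideals in arbitrary operator algebras}\label{main}

We need a substitute for an approximate identity in an ideal. A \emph{weak expectation} for a closed ideal $J$ of $A$ is a linear contraction $\Phi:A\to J^{\perp\perp}$ which is the identity on $J$ and satisfies
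$$\Phi(a\cdot b)=\Phi(a)\cdot b=a\cdot\Phi(b)\qquad(a,b\in A).$$

\begin{lemma}\label{we}
A closed subspace $J$ of $A$ is an ideal with a weak expectation if and only if $J^{\perp\perp}$ is the range of a contractive idempotent in the centroid of $A^{**}$. If this holds and $A$ is approximately unital, then $J$ is approximately unital.
\end{lemma}

\begin{proof}
A weak expectation has a weak$^*$ continuous contractive extension $P:A^{**}\to J^{\perp\perp}$, which is the identity on $J^{\perp\perp}$. It is in the centroid by separate weak$^*$ continuity of the product. Conversely, the range of a map $P$ in the centroid is an ideal. So if $P$ is as in the statement then $J=A\cap J^{\perp\perp}$ is an ideal, and we take $\Phi=P|_A$. If $A^{**}$ has an identity, its image under $P$ is an identity for $J^{\perp\perp}$.
\end{proof}

\begin{theorem}\label{mid}
Let $A$ be any operator algebra (resp.\ any closed real Jordan subalgebra of a JB$^*$-algebra).
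\begin{enumerate}[{\rm(1)}]
\item Every flat subspace of $A$ is an ideal. Every $M$-projection on $A$ lies in the centroid. Every $M$-ideal in $A$ is an ideal with a weak expectation.
\item There is a unital C$^*$-algebra (resp.\ JB$^*$-algebra) $W$, containing $A^{**}$ isometrically as a subalgebra, with the following properties. The $M$-ideals in $A$ are exactly the closed subspaces $J$ such that $J^{\perp\perp}=e\cdot A^{**}$ for a central projection $e\in W$. The $M$-summands in $A$ are exactly the sets $e\cdot A$, for central projections $e\in W$ with $e\cdot A\subset A$.
\end{enumerate}
If $A$ is a Jordan operator algebra then $W$ may be taken to be a C$^*$-algebra.
\end{theorem}

\begin{proof}
(1) Let $J$ be flat, $a\in A$ and $j\in J$. In the notation of Proposition \ref{trace}, $a\cdot j$ and $j\cdot a$ lie in $A\cap N=J$.

If $P$ is an $M$-projection then its range and kernel are flat. So they are complementary ideals, and they annihilate each other. Therefore
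$$P(a\cdot b)=Pa\cdot Pb=Pa\cdot b=a\cdot Pb .$$
Applying this to the subalgebra $A^{**}$ of $B^{**}$, we obtain the last assertion from Lemma \ref{we}.

(2) Assume $A\neq0$. By a partition we mean a finite set $\Pi$ of nonzero, mutually annihilating $M$-projections on $A^{**}$ with sum $I$. The partitions are directed by refinement. By (1) each $R\in\Pi$ is a homomorphism, and $\|x\|=\max_{R\in\Pi}\|Rx\|$. Hence
$$\theta_\Pi:A^{**}\to\ell^\infty(\Pi,B^{**}),\qquad \theta_\Pi(x)=(Rx)_{R\in\Pi},$$
is an isometric homomorphism. Let $W$ be the $\ell^\infty$-sum of the algebras $\ell^\infty(\Pi,B^{**})$, modulo the ideal of families $(w_\Pi)$ with $\lim_\Pi\|w_\Pi\|=0$. It is a unital algebra of the same kind as $B$, with norm $\limsup_\Pi\|w_\Pi\|$. The maps $\theta_\Pi$ induce an isometric homomorphism $\theta:A^{**}\to W$.

Let $P$ be an $M$-projection on $A^{**}$. Define $e_\Pi\in\ell^\infty(\Pi,B^{**})$ to be $\mathbf 1$ in the coordinates $R$ with $RP=R$, and $0$ in the others. The class $e$ of $(e_\Pi)$ is a central projection in $W$. For all sufficiently fine $\Pi$ we have $RP\in\{R,0\}$ for each $R\in\Pi$. So $e\cdot\theta(x)=\theta(Px)$ for all $x\in A^{**}$.

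Identify $A^{**}$ with its image. We have shown that every $M$-projection on $A^{**}$ is multiplication by a central projection of $W$. Passing to second adjoints, the same holds for $M$-projections on $A$. Conversely, multiplication by a central projection is an $M$-projection on $W$, and hence on each subspace which it leaves invariant. Both descriptions follow.
\end{proof}

{\bf Remark.} Proposition \ref{trace} does not require $X$ to be an algebra. It shows, for instance, that an $M$-ideal in a closed Lie subalgebra of a C$^*$-algebra is a Lie ideal. For an $M$-ideal $J$ in a Jordan operator algebra $A\subset B$ it gives $A\cap\overline{BJ+JB}=J$. This is the general form of the statement on associative products in \cite[Theorem 3.2 (1)]{BNPS2}. The intersection with $A$ is needed, as the case $J=A$ shows.

\begin{corollary}\label{quot}
Let $J$ be an $M$-ideal in $A$. Then $A/J$ is isometrically isomorphic to a subalgebra of $A^{**}$. In particular, if $A$ is a Jordan operator algebra then so is $A/J$, up to isometric isomorphism. If $A$ is an operator algebra with a left (resp.\ right) approximate identity bounded by $C$, then $J$ has one too.
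\end{corollary}

\begin{proof}
Let $P$ be the $M$-projection onto $J^{\perp\perp}$. The homomorphism $I-P$ satisfies $\|(I-P)a\|=\dist(a,J)$ for $a\in A$, which proves the first assertions. A weak$^*$ cluster point $u$ of a left approximate identity is a left identity of $A^{**}$. So $Pu$ is a left identity of $J^{\perp\perp}$ of norm at most $C$. The theorems of Goldstine and Mazur turn it into a left approximate identity of $J$ with this bound.
\end{proof}

Kaneda and Paulsen described the operator algebra products compatible with given matrix norms \cite{KP}. The theorem gives information when only the norm is prescribed.

\begin{corollary}
Let $K$ be locally compact and let $\mathbb F=\bR$ or $\bC$. An $\mathbb F$-bilinear product makes the Banach space $C_0(K,\mathbb F)$ isometrically isomorphic to an operator algebra if and only if it has the form $f\cdot g=hfg$, for a continuous $h:K\to\mathbb F$ with $|h|\le1$.
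\end{corollary}

\begin{proof}
For $s\in K$ the functions vanishing at $s$ form an $M$-ideal, and hence an ideal for the given product. So $(f\cdot g)(s)=h(s)f(s)g(s)$ for a scalar $h(s)$. Taking $f=g$ of norm one and equal to $1$ near $s$, we see that $h$ is continuous and $|h|\le1$. Conversely, use the representation
$f\mapsto\left[\begin{smallmatrix}hf&\sqrt{1-|h|^2}\,f\\0&0\end{smallmatrix}\right]$.
\end{proof}

We turn to the converse of Theorem \ref{mid} (1). Call an operator algebra or Jordan operator algebra $D$ \emph{self-normed at level $m$} if
$$\|x\|=\sup_{b\in\Ball(D)}\|b\cdot x\|=\sup_{b\in\Ball(D)}\|x\cdot b\|\qquad(x\in M_m(D)),$$
where $b$ acts on each entry. We say \emph{self-normed} if this holds for $m=1$, and \emph{completely self-normed} if it holds for all $m$.

If $A$ is approximately unital then $A$ and $A^{**}$ are completely self-normed. The same is true for an operator algebra which contains an isometry and a coisometry of a unital C$^*$-algebra $B$. Examples are the matrix valued $H^\infty$ functions vanishing at $0$, and the strictly upper triangular operators on $\ell^2(\mathbb Z)$. Every closed subalgebra of $C_0(K)$ is self-normed, as is its bidual, because $\|x^2\|=\|x\|^2$ there.

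A contractive idempotent on a Hilbert space is an orthogonal projection. The next lemma is an asymptotic form of this fact.

\begin{lemma}\label{asym}
Let $D\subset B(H)$ be an operator algebra or Jordan operator algebra which is self-normed at level $m$. If $P$ is a contractive idempotent in the centroid of $D$, then $P_m$ is an $M$-projection on $M_m(D)$.
\end{lemma}

\begin{proof}
Put $Q=I-P$, $J=P(D)$ and $K=Q(D)$. These are ideals with $J\cdot K=K\cdot J=0$. Let
$$H_1=\{\zeta\in H:K\zeta=0\},\qquad H_2=\{\zeta\in H:J\zeta=0\}.$$
The identity $ka=2k\circ a-ak$ shows that $H_1$ is invariant under $D$, and similarly so is $H_2$. A \emph{word of length $n$} is a product $w=c_n\cdots c_1$ in $B(H)$ with all $c_i\in\Ball(D)$. We claim that for such $w$, and for $u\in H_1$ and $v\in H_2$,
\begin{align}
\|w(u+v)\|^2&\le(1+n^{-1/2})(\|u\|^2+\|v\|^2),\label{w1}\\
\|wu\|^2+\|wv\|^2&\le\|u+v\|^2+2n^{-1/2}\|u\|\,\|v\|.\label{w2}
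\end{align}
Let $u_i=c_i\cdots c_1u$ and $v_i=c_i\cdots c_1v$ for $0\le i\le n$. The norms of $u_i$, $v_i$ and $u_i+v_i$ do not increase with $i$. So there is $i<n$ with $\|u_i\|^2-\|u_{i+1}\|^2\le\|u\|^2/n$. The contraction $T=P(c_{i+1})$ satisfies $Tu_i=u_{i+1}$ and $Tv_i=0$. Hence
$$|\langle u_i,v_i\rangle|=|\langle(1-T^*T)u_i,v_i\rangle|\le\langle(1-T^*T)u_i,u_i\rangle^{1/2}\|v_i\|\le n^{-1/2}\|u\|\,\|v\| .$$
Expanding $\|u_i+v_i\|^2$ now gives \eqref{w1} and \eqref{w2}. Summing over coordinates, both inequalities also hold for $u\in H_1^m$ and $v\in H_2^m$. They hold as well for the algebra of adjoints of $D$, with the spaces $H_1'=\{\zeta:K^*\zeta=0\}$ and $H_2'=\{\zeta:J^*\zeta=0\}$.

Call $y\in D$ \emph{separated} if $KP(y)=P(y)K=0$ and $JQ(y)=Q(y)J=0$ in $B(H)$. In the associative case every element is separated. In the Jordan case every product $b\circ x$ is separated. Indeed, for $j\in J$ and $k\in K$ we have $jk=-kj$, so that $j^2k=kj^2=j^2\circ k=0$. Moreover $P(b\circ x)=Pb\circ Px$ is a linear combination of squares from $J$. The argument for $Q$ is the same.

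Let $y\in M_m(D)$ have separated entries, and put $y_1=P_my$ and $y_2=Q_my$. Then $y_i=e_iy_ie_i'$, where $e_i$ and $e_i'$ are the projections onto $H_i^m$ and $(H_i')^m$. For words $w,w'$ of length at least $n$ we have
$$wyw'=\begin{bmatrix}we_1&we_2\end{bmatrix}\begin{bmatrix}y_1&0\\0&y_2\end{bmatrix}\begin{bmatrix}e_1'w'\\e_2'w'\end{bmatrix}.$$
By \eqref{w1} and its adjoint version, the row and the column here have norm at most $(1+n^{-1/2})^{1/2}$. We also apply \eqref{w2} with $u=y_1w'\xi$ and $v=y_2w'\xi$, for unit vectors $\xi$. We get
\begin{equation}\label{w3}
\begin{aligned}
\|wyw'\|&\le(1+n^{-1/2})\max\{\|y_1\|,\|y_2\|\},\\
\|wy_iw'\|^2&\le\|y\|^2+2n^{-1/2}\|y_1\|\,\|y_2\|\qquad(i=1,2).
\end{aligned}
\end{equation}

Now fix $x\in M_m(D)$, and put $x_1=P_mx$ and $x_2=Q_mx$. It suffices to show, for every $n$, that
\begin{equation}\label{w4}
\|x\|\le(1+n^{-1/2})\max_i\|x_i\|,\qquad\|x_i\|^2\le\|x\|^2+2n^{-1/2}\|x_1\|\,\|x_2\| .
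\end{equation}
In the associative case, iterating the hypothesis gives $\|z\|=\sup\|wzw'\|$ for each $z\in M_m(D)$, the supremum being over words of length $n$. So \eqref{w4} follows from \eqref{w3} with $y=x$.

In the Jordan case, iterating the hypothesis gives, for every $L$,
$$\|z\|=\sup\big\{\|b_L\circ(\cdots\circ(b_1\circ(b_0\circ z)))\|:b_0,\dots,b_L\in\Ball(D)\big\}.$$
The element inside the norm is an average of $2^L$ terms $w(b_0\circ z)w'$, where $w,w'$ are words of total length $L$. Each term has norm at most $\|z\|$. The proportion of terms in which $w$ or $w'$ is shorter than $n$ is at most $2^{1-L}\sum_{l<n}\binom Ll$, which tends to $0$ as $L\to\infty$. For $z=x,x_1,x_2$ the other terms are estimated by \eqref{w3} with $y=b_0\circ x$. Here $y_i=b_0\circ x_i$, so $\|y\|\le\|x\|$ and $\|y_i\|\le\|x_i\|$. Letting $L\to\infty$ we obtain \eqref{w4}.
\end{proof}

\begin{theorem}\label{conv}
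Let $A$ be an operator algebra or a Jordan operator algebra.
\begin{enumerate}[{\rm(1)}]
\item If $A^{**}$ is self-normed, then the $M$-ideals in $A$ are exactly the closed ideals with a weak expectation. If $A^{**}$ is completely self-normed, then they are complete $M$-ideals.
\item If $A$ is self-normed, then the $M$-projections on $A$ are exactly the contractive idempotents in the centroid. If $A$ is completely self-normed, then they are complete $M$-projections.
\end{enumerate}
\end{theorem}

\begin{proof}
One inclusion in each part is Theorem \ref{mid} (1). The rest is Lemma \ref{asym} with $D=A^{**}$ or $D=A$, together with Lemma \ref{we}.
\end{proof}

For approximately unital $A$, Lemmas \ref{easy} and \ref{we} turn part (1) into the description of $M$-ideals in \cite[Theorem 3.2]{BNPS2}. We shall see in Section \ref{compl} that a one-sided norming condition is not enough in Theorem \ref{conv}, and that $A^{**}$ cannot be replaced by $A$ in (1).

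\section{The approximately unital case}\label{au}

If there is an approximate identity then flatness alone produces one in the ideal. The role of states below is suggested by the description of hereditary subalgebras through state extensions in \cite{BHN}. The transform $j\mapsto j(\mathbf 1+j)^{-1}$ is familiar from the work of Blecher and Read on real positivity \cite{BR}.

\begin{theorem}\label{flat}
Let $A$ be an approximately unital operator algebra, or an approximately unital closed real Jordan subalgebra of a JB$^*$-algebra. For a closed subspace $J$ of $A$ the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $J$ is an $M$-ideal,
\item $J$ has the two-ball property,
\item $J$ is flat,
\item $J$ is an approximately unital ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already seen that (4) $\Rightarrow$ (1) $\Rightarrow$ (2) $\Rightarrow$ (3). Suppose that $J$ is flat, so that it is an ideal by Theorem \ref{mid}. We may assume that $A$ generates $B$. The identity of $A^{**}$ is a projection, so it is then the identity $\mathbf 1$ of $B^{**}$. Hence $\|\re\psi|_A\|=1$ for every state $\psi$ of $B$.

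Fix a finite set $F\subset J$ and an integer $n\ge2$, and put
$$h=n\sum_{f\in F}f\circ f^*=n\sum_{f\in F}\big((\re f)^2+(\operatorname{Im}f)^2\big).$$
We claim that $h$ is in the closure of the convex cone $\{\re j-p:j\in J,\ p\in B_+\}$ in $B_{\rm sa}$. If not, some functional on $B_{\rm sa}$ is positive at $h$ and nonpositive on the cone. After normalizing, it is a state $\psi$ with $\re\psi|_J=0$ and $\psi(h)>0$. This contradicts Lemma \ref{key}. So there is $j\in J$ with
\begin{equation}\label{dom}
\re(\mathbf 1+j)\ \ge\ h+(1-\tfrac1n)\mathbf 1 .
\end{equation}

By the Shirshov--Cohn theorem we may compute with $\mathbf 1,j,j^*$ in a C$^*$-algebra. By \eqref{dom}, $w=(\mathbf 1+j)^{-1}$ exists and $\|w\|\le(1-\frac1n)^{-1}\le2$. For large $R>0$,
$$\|R\mathbf 1-j\|^2\le R^2+2R/n+\|j\|^2<(R+1)^2 .$$
Thus $w=\sum_{l\ge0}(R+1)^{-l-1}(R\mathbf 1-j)^l$. It follows that $\mathbf 1-w=jw$ is a limit of real polynomials in $j$ without constant term. So $\mathbf 1-w\in J$.

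Write $w=a+ib$ with $a,b$ selfadjoint, and let $T=U_a+U_b$, a positive map on $B^{**}$. On the JB$^*$-algebra generated by $\mathbf 1$ and $j$ it is given by $T(x)=\frac12(w^*xw+wxw^*)$. Therefore $T(\re(\mathbf 1+j))=a$, and \eqref{dom} gives $T(h)\le a\le2\cdot\mathbf 1$. Let $c$ be the real or imaginary part of some $f\in F$. Then $nc^2\le h$, so $U_a(c^2)$ and $U_b(c^2)$ have norm at most $2/n$. Applying the Shirshov--Cohn theorem to $a$ and $c$, we get
$$\|a\circ c\|^2\le\|ca\|^2=\|U_a(c^2)\|\le2/n,$$
and likewise for $b$. Hence $\|w\circ f\|\le4\sqrt{2/n}$ for $f\in F$.

The elements $\mathbf 1-w$ form a bounded net in $J$, indexed by the pairs $(F,n)$. Let $e\in J^{\perp\perp}$ be a weak$^*$ cluster point. Then $\|\mathbf 1-e\|\le1$, and $e\circ x=x$ for all $x\in J$, hence for all $x\in J^{\perp\perp}$. So $\mathbf 1-e$ is a contractive idempotent, and $e$ is a projection. It is an identity for $J^{\perp\perp}$. In the associative case this is because $e\circ x=x$ implies $x=exe$.
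\end{proof}

The rate in the definition of flatness cannot be relaxed, in Theorem \ref{mid} or in Theorem \ref{flat}, even to a small multiple of $t^2$.

\begin{example}
Let $\delta>0$ and $j=\left[\begin{smallmatrix}1&\delta\\-\delta&0\end{smallmatrix}\right]$. Then $\|j\|\ge1$ and $j^2=j-\delta^2\mathbf 1$. So $A=\bR\mathbf 1+\bR j$ is a unital commutative operator algebra, and $J=\bR j$ is not even a subalgebra. The lower right entry shows that $\dist(\mathbf 1,J)=1$. For $0\le s\le1$,
$$\|\mathbf 1-sj\|\le\left\|\begin{bmatrix}1-s/2&-s\delta\\s\delta&1-s/2\end{bmatrix}\right\|+\frac s2=\sqrt{(1-s/2)^2+s^2\delta^2}+\frac s2\le1+s^2\delta^2 .$$
Taking $x=\mathbf 1$ and $y=-tj$, we find $r_J(j,t)\le1+4\delta^2t^2$ for $t\le\frac12$. The same bound then holds with $j$ replaced by any element of $\Ball(J)$.
\end{example}

\section{Complete $M$-ideals}\label{compl}

Theorem \ref{conv} gives one condition under which $M$-ideals are complete. Here are two more.

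\begin{proposition}\label{pos}
Let $A$ be an operator algebra.
\begin{enumerate}[{\rm(1)}]
\item There is an isometric representation of $A$ in which every $M$-summand is a complete $M$-summand.
\item Let $J$ be an $M$-ideal in $A$. If one of $J$ and $A/J$ has a left cai, and one of them has a right cai, then $J$ is a complete $M$-ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) use the embedding in $W$ from Theorem \ref{mid}. For (2), let $P$ be the $M$-projection onto $J^{\perp\perp}$. By Theorem \ref{mid} its range and kernel annihilate each other, and the kernel is isometrically isomorphic to $(A/J)^{**}$ as an algebra. A contractive left identity of either summand is a projection in $B^{**}$, and left multiplication by it is $P$ or $I-P$. The same holds on the right. So there are projections $p,q\in B^{**}$ with $Px=px=xq$. Then $x=pxq+(\mathbf 1-p)x(\mathbf 1-q)$ for all $x\in A^{**}$, and $P$ is a complete $M$-projection.
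\end{proof}

Both sides are needed in (2), and in Theorem \ref{conv}.

\begin{example}
Let $D=\bR\oplus\bR^2$, with product $(\alpha,x)(\beta,y)=(\alpha\beta,\beta x)$. View $\bR^2$ as columns, with basis $\epsilon_1,\epsilon_2$. For $d_i=(\alpha_i,x_i)\in D$ and $s>0$ put
$$\pi(\alpha,x)=\begin{bmatrix}\alpha I_2&0\\x^T&0\end{bmatrix}\in M_3,\qquad\sigma_s(d_1,d_2)=\begin{bmatrix}\alpha_1&0&0\\0&\alpha_2&0\\sx_1&sx_2&0\end{bmatrix}\in M_4 .$$
These are homomorphisms, and $\|\pi(\alpha,x)\|^2=\alpha^2+|x|^2$. Let $A_s$ be the algebra $D\oplus D$, represented by $\pi(d_1)\oplus\pi(d_2)\oplus\sigma_s(d_1,d_2)$. It has a right identity of norm one. The map $P(d_1,d_2)=(d_1,0)$ is right multiplication by a projection, and is a contractive idempotent in the centroid.

If $s=1$ and $d=(0,\epsilon_1)$, then $(d,0)$ and $(0,d)$ have norm $1$ while $(d,d)$ has norm $\sqrt2$. So $P$ is not an $M$-projection.

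Now let $s=1/\sqrt2$. The inequality $\frac12|\xi_1x_1+\xi_2x_2|^2\le\xi_1^2|x_1|^2+\xi_2^2|x_2|^2$ shows that $\|\sigma_s(d_1,d_2)\|\le\max_i\|\pi(d_i)\|$. So $P$ is an $M$-projection. Let $z\in M_{2,1}(D)$ have entries $(0,\epsilon_1)$ and $(0,\epsilon_2)$. In $M_{2,1}(A_s)$ the columns $(z,0)$ and $(0,z)$ have norm $1$, while $(z,z)$ has norm $\sqrt2$. So $P$ is not a complete $M$-projection.
\end{example}

By Proposition \ref{pos} (1), a defect of this kind can be repaired by changing the representation. For $M$-ideals it may be beyond repair. Our example uses a contractive homomorphism of Parrott's type \cite{Pa}, and makes it a limit of homomorphisms which are completely contractive in every representation.

\begin{theorem}\label{never}
There is a semisimple real operator algebra $A$ with an $M$-ideal $J$ of codimension one having the following property. For the matrix norms given by any isometric representation of $A$ on a Hilbert space, $M_2(J)$ is not an $M$-ideal in $M_2(A)$, and $J+iJ$ is not an $M$-ideal in the complexification $A_c$. In particular $J$ is never a complete $M$-ideal.
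\end{theorem}

\begin{proof}
Let $u_1=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$, $u_2=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\gamma=u_1u_2$. For $\lambda,\mu\in\bR$ put
$$v(\lambda,\mu)=\diag(\lambda,\mu)\oplus\frac{\lambda u_1+\mu u_2}{\sqrt2},\qquad z(\lambda,\mu)=\begin{bmatrix}0&v(\lambda,\mu)\\0&0\end{bmatrix}\in M_8(\bR).$$
Then $\|z(\lambda,\mu)\|=\max\{|\lambda|,|\mu|\}$, and these matrices form an algebra $Z$ with zero product. Let $A$ be the algebra of convergent sequences in $M_8(\bR)$ whose limit $z(\lambda,\mu)$ lies in $Z$, with the supremum norm. It is semisimple, since the coordinate maps onto $M_8(\bR)$ separate points. Let $J$ be the subspace on which $\lambda=0$.

We check \eqref{3ball}. Let $x\in\Ball(A)$ have limit $z(\lambda,\mu)$, and let $y_i\in\Ball(J)$ have limits $z(0,\mu_i)$. Let $x'$ be $0$ in the first $n$ coordinates and $z(\lambda,0)$ afterwards. Then $y=x-x'\in J$. Since $\|z(\lambda,\mu_i)\|\le1$, we have $\|x'+y_i\|\le1+\epsilon$ if $n$ is large. So $J$ is an $M$-ideal.

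Now give $A$ the matrix norms coming from an isometric homomorphism $\pi:A\to B(H)$. Let $e_n$ be the identity of the $n$th copy of $M_8(\bR)$ in $A$. Then $\pi(e_n)$ is a projection. The orthogonal matrices in that copy act on $\pi(e_n)H$ as contractions with contractive inverses, and they span the copy. So $\pi$ is a $*$-homomorphism there, and hence a complete isometry. The $n$th coordinate map is $a\mapsto e_na$, so it is completely contractive. Letting $n\to\infty$ and compressing, we see that
$$\Lambda:A\to M_2(\bR),\qquad\Lambda(a)=\frac{\lambda u_1+\mu u_2}{\sqrt2}\quad\text{if }\lim a=z(\lambda,\mu),$$
is completely contractive.

Let $a_1$ and $a_2$ be the constant sequences $z(1,0)$ and $z(0,1)$. Then $x=I_2\otimes a_1\in M_2(A)$ and $j=\gamma\otimes a_2\in M_2(J)$ have norm one. The function
$$G(\beta)=\|I_2\otimes u_1+\beta\otimes u_2\|\qquad(\beta\in M_2(\bR))$$
is convex. It is also even, as one sees by conjugating with $I_2\otimes u_1$. If $y\in M_2(J)$ then $\sqrt2\,\Lambda_2(y)=\beta\otimes u_2$ for some $\beta$. Therefore
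\begin{align*}
\sqrt2\,\max_\pm\|x\pm j-y\|&\ge\tfrac12\big(G(\gamma-\beta)+G(\gamma+\beta)\big)\\
&\ge G(\gamma)=\|I_2\otimes I_2+\gamma\otimes\gamma\|=2 .
\end{align*}
So $M_2(J)$ fails even the two-ball property in $M_2(A)$. Finally, $A_c$ is isometric to $I_2\otimes A+\gamma\otimes A\subset M_2(A)$. Under this identification $x\in A_c$ and $j\in J+iJ\subset M_2(J)$. So the same estimate applies to $J+iJ$.
\end{proof}

Thus the passage to the complexification in \cite[Corollary 3.7]{BNPS2} also needs the approximate identity.

\medskip

{\bf Remark.} There is a complex algebra with an $M$-ideal which is never complete. Take the three Pauli matrices $u_l$, and let $v(\lambda)=\diag(\lambda_1,\lambda_2,\lambda_3)\oplus6^{-1/2}\sum_l\lambda_lu_l$ for $\lambda\in\bC^3$. Define $A$ and the constant sequences $a_l$ as before, and let $J$ be given by $\lambda_1=0$. Put $x=\bar u_1\otimes a_1$ and $j=\bar u_2\otimes a_2+\bar u_3\otimes a_3$. Diagonalizing the unitary $\bar u_2\bar u_3$ shows that $\|j\|=1$ in every isometric complex representation. The argument above then gives, for all $y\in M_2(J)$,
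$$\sqrt6\,\max_\pm\|x\pm j-y\|\ \ge\ \Big\|\sum_l\bar u_l\otimes u_l\Big\|=3>\sqrt6 .$$

\medskip

{\bf Remark.} The algebra $A$ of Theorem \ref{never} is completely self-normed in its defining representation. By Lemma \ref{easy} and Theorem \ref{mid}, $A^{**}=\ell^\infty(M_8(\bR))\oplus_\infty Z$ as an algebra. The subspace $\lambda=\mu$ of $Z\cong\ell^\infty_2$ is contractively complemented but is not an $M$-summand. So the ideal of $A$ on which $\lambda=\mu$ has a weak expectation but is not an $M$-ideal. Hence the hypothesis in Theorem \ref{conv} (1) must be placed on $A^{**}$ and not on $A$.

\end{document}
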